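\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Completing six points to a unique range set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30D35; Secondary: 14H10, 32H30.}

\begin{abstract}
A finite set $S\subset\bP^1$ is a unique range set if every nonconstant meromorphic function $f$ is determined by the set $f^{-1}(S)$, without multiplicities. We prove that any six points with no M\"obius symmetry become a unique range set when a seventh point is added, with finitely many exceptions. This gives explicit unique range sets of the least possible size, and shows that there are some made of integers. We also determine the locus of non-uniqueness up to codimension two: for seven points it is the locus where six of them are in involution.
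\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Nevanlinna, a nonconstant meromorphic function on $\bC$ is determined by the preimages of five values. Gross \cite{Gross} asked what remains true when one only knows preimages of \emph{sets} of values.

Two nonconstant meromorphic functions $f,g$ on $\bC$ \emph{share} a set $S\subset\bP^1$ if $f^{-1}(S)=g^{-1}(S)$. We call $S$ a \emph{unique range set} if this forces $f=g$. Unique range sets \emph{for entire functions} are defined in the same way, with $S\subset\bC$. We always ignore multiplicities. These are therefore the ``reduced'' unique range sets of Yi \cite{Yi}, and they are a fortiori unique range sets in the original sense of Gross and Yang \cite{GY}, where multiplicities are counted.

The main problems are to find such sets with as few points as possible, and to recognize them. The classical examples are zero sets of polynomials with few critical points (see \cite{Fu1}). Counting multiplicities, they have $7$ points for entire functions \cite{LY} and $11$ points for meromorphic functions \cite{FR}. Ignoring multiplicities, Bartels \cite{Ba} needed $17$ points for meromorphic functions, a number later lowered to $15$ \cite{Cha}. Two recent preprints, which count multiplicities, are closer to our subject. Generic sets are studied in \cite{Gen}, where the problem is also reduced, under an additional hypothesis, to rational functions, elliptic functions and rational functions of an exponential. In \cite{Six} it is shown that six points never suffice.

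Our main result says exactly which sets can be completed by one more point.

\begin{thm}\label{main}
Let $S_0\subset\bP^1$ be a finite set with at least six points.
\begin{enumerate}
\item If $S_0$ is preserved by a M\"obius transformation other than the identity, then $S_0\cup\{s\}$ is never a unique range set.
\item Otherwise, $S_0\cup\{s\}$ is a unique range set for all but finitely many $s\in\bP^1$, and the exceptional values are algebraic over $\bQ(S_0)$.
\end{enumerate}
\end{thm}

For entire functions there is no condition at all.

\begin{thm}\label{entire}
Let $S_0\subset\bC$ be a finite set with at least four points. Then $S_0\cup\{s\}$ is a unique range set for entire functions for all but finitely many $s\in\bC$, and the exceptional values are algebraic over $\bQ(S_0)$.
\end{thm}

Since $S_0$ is not assumed to be generic, we obtain very simple examples.

\begin{thm}\label{examples}
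Let $s$ be a transcendental number, or any complex number outside a certain finite set, for instance a large enough integer. Then
$$\{0,1,2,3,4,7,s\}$$
is a unique range set, and $\{0,1,2,3,s\}$ is a unique range set for entire functions. In both cases no set with fewer points has this property.
\end{thm}

We then look for the exceptions. For a set $S$ of $q$ points, let $\tau(S)\leq q-3$ be the transcendence degree over $\bQ$ of the field generated by its cross-ratios. Six points are \emph{in involution} if they form three pairs, each exchanged by one and the same M\"obius involution.

\begin{thm}\label{divisor}
Let $S$ be a set of $q\geq7$ points with $\tau(S)\geq q-4$. Then $S$ fails to be a unique range set if and only if $q=7$ and six points of $S$ are in involution.
\end{thm}

The hypothesis holds outside a countable union of subvarieties of codimension at least two in the moduli space $M_{0,q}$.

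The one deep result we use is the second main theorem on surfaces, proved in a recent preprint of Guo, Hou and Xie \cite{GHX}. The point of our proof of Theorem \ref{main} is to apply it to a divisor which forgets the last point $s$, so that its exceptional set does not depend on $s$. Theorem \ref{divisor} also needs a variational argument, of the kind introduced by Clemens \cite{Cl} and developed by Xu \cite{Xu} and, for pairs, by Chen \cite{Chen}. Here the variation has to stay inside a given hypersurface of $M_{0,q}$. We achieve this with Schiffer variations centered at the zeros of a quadratic differential conormal to the hypersurface.

Section 2 collects the tools. Theorems \ref{main} and \ref{entire} are proved in Section 3. Section 4 contains Theorem \ref{examples} and a finiteness statement valid for every set of five points. Theorem \ref{divisor} occupies Section 5.

\section{Shared sets basics}

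\subsection{The second main theorem on surfaces}
Let $X$ be a smooth complex projective surface and $\phi:\bC\to X$ a holomorphic map. For a line bundle $L$ with a smooth metric, and a divisor $D$ not containing the image of $\phi$, put
$$T_L(\phi,r)=\int_1^r\Big(\int_{|z|<\rho}\phi^*c_1(L)\Big)\frac{d\rho}{\rho},\qquad
\overline N_D(\phi,r)=\int_1^r\#\{|z|<\rho:\phi(z)\in D\}\,\frac{d\rho}{\rho}.$$
Each point of $\phi^{-1}(D)$ is counted once, even if it lies over a crossing of $D$.

\begin{thm}[{\cite[Theorem 1.2]{GHX}}]\label{SMT}
Let $D\subset X$ be a reduced divisor with simple normal crossings, $H$ an ample line bundle and $\varepsilon>0$. There is a proper Zariski closed subset $Z\supset D$ of $X$, depending only on $X,D,H,\varepsilon$, such that every nonconstant $\phi:\bC\to X$ with $\phi(\bC)\not\subset Z$ satisfies
$$T_{K_X+D}(\phi,r)\leq\overline N_D(\phi,r)+\varepsilon T_H(\phi,r)$$
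for all $r$ outside a set of finite Lebesgue measure.
\end{thm}

\subsection{Correspondences}
By a \emph{correspondence} we mean an irreducible curve $C\subset\bP^1\times\bP^1$ which is not a fiber of either projection. The diagonal is denoted by $\Delta$. We write $\widetilde C$ for the normalization of $C$, $\gamma$ for its genus, $x,y:\widetilde C\to\bP^1$ for the projections and $d_x,d_y$ for their degrees. For a finite set $S$, the set of \emph{unmatched points} is the symmetric difference
$$U_C(S)=x^{-1}(S)\,\triangle\,y^{-1}(S)\subset\widetilde C.$$

\begin{lem}\label{picard}
There are nonconstant meromorphic functions $f,g$ sharing $S$, such that $(f,g)$ takes its values in $C$, if and only if
\begin{equation}\label{crit}
2\gamma-2+\#U_C(S)\leq0.
\end{equation}
The same holds for entire functions if $U_C(S)$ is replaced by $U_C(S)\cup x^{-1}(\infty)\cup y^{-1}(\infty)$.
\end{lem}

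\begin{proof}
A nonconstant map $(f,g):\bC\to C$ lifts to $\widetilde C$. The functions share $S$ if and only if the lift omits $U_C(S)$, and they are entire if and only if it omits the poles of $x$ and $y$. By uniformization, a curve of genus $\gamma$ with $n$ punctures receives a nonconstant holomorphic map from $\bC$ exactly when $2\gamma-2+n\leq0$.
\end{proof}

For the graph of a M\"obius transformation $M$, condition \eqref{crit} reads
\begin{equation}\label{mob}
\#\{s\in S: M(s)\notin S\}\leq1.
\end{equation}

\section{Proof of Theorems \ref{main} and \ref{entire}}

We first confine all pairs of functions to finitely many curves, uniformly in the points added to $S_0$.

\begin{prop}\label{finite}
Let $S_0$ be a set of $k$ points. There is a finite set $\mathcal C(S_0)$ of correspondences with the following property. Suppose that $f,g$ share a set $S\supset S_0$ and that
\begin{enumerate}
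\item either $\#S\leq2k-5$,
\item or $f,g$ are entire, $S\subset\bC$ and $\#S\leq2k-3$.
\end{enumerate}
Then $(f,g)$ takes its values in a member of $\mathcal C(S_0)$.
\end{prop}

\begin{proof}
Take $X=\bP^1\times\bP^1$, $H=\mathcal O(1,1)$ and $\phi=(f,g)$. The function $T(r)=T_H(\phi,r)$ equals $T(r,f)+T(r,g)+O(1)$ and tends to infinity. In case (1), let
$$D=(S_0\times\bP^1)\cup(\bP^1\times S_0),$$
so that $K_X+D=(k-2)H$. The set $\phi^{-1}(D)$ is contained both in $f^{-1}(S)$ and in $g^{-1}(S)$. Hence the first main theorem gives
$$\overline N_D(\phi,r)\leq\#S\cdot\min\big(T(r,f),T(r,g)\big)+O(1)\leq\frac{\#S}{2}\,T(r)+O(1).$$
Let $Z$ be given by Theorem \ref{SMT} with $\varepsilon=1/4$. It depends only on $S_0$. If $\phi(\bC)\not\subset Z$, then for arbitrarily large $r$
$$(k-2)\,T(r)\leq\Big(k-\frac52+\frac14\Big)T(r)+O(1),$$
which is absurd. So $\phi$ takes its values in a component of $Z$. This component is a correspondence, because $f$ and $g$ are nonconstant.

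In case (2), we build $D$ from $S_0\cup\{\infty\}$. The bound on $\overline N_D$ is unchanged, and now $K_X+D=(k-1)H$. We conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M\neq\mathrm{id}$ preserves $S_0$, then $S_0\cup\{s\}$ satisfies \eqref{mob} for every $s$. This proves (1).

Suppose now that $S_0$ has no symmetry. Since $k=\#S_0\geq6$, we have $k+1\leq2k-5$. By Proposition \ref{finite} and Lemma \ref{picard}, if $S_0\cup\{s\}$ is not a unique range set, then it satisfies \eqref{crit} for some $C\neq\Delta$ in $\mathcal C(S_0)$. We show that each such $C$ occurs for only finitely many $s$.

Discard the points of $S_0$, the critical values of $x$ and $y$, the points of $x(y^{-1}(S_0))$ and $y(x^{-1}(S_0))$, and the $s$ with $(s,s)\in C$. For any other $s$ we have a disjoint union
\begin{equation}\label{disj}
U_C(S_0\cup\{s\})=U_C(S_0)\sqcup x^{-1}(s)\sqcup y^{-1}(s),
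\end{equation}
whose last two terms have $d_x$ and $d_y$ points. By \eqref{crit} the union has at most two points. So $d_x=d_y=1$ and $U_C(S_0)=\emptyset$. This means that $C$ is the graph of a symmetry of $S_0$, a contradiction.

Thus the set of exceptional $s$ is finite. It is the set of $s$ for which some correspondence other than $\Delta$ satisfies \eqref{crit}. This condition is algebraic, so the set is stable under the automorphisms of the field $\bC$ which fix $\bQ(S_0)$. A number transcendental over $\bQ(S_0)$ has an infinite orbit under these automorphisms, and therefore is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
Here $k\geq4$, so $k+1\leq2k-3$ and Proposition \ref{finite} applies again. For $C\neq\Delta$ in $\mathcal C(S_0)$, discard the same values of $s$ as before, together with $y(x^{-1}(\infty))$. By \eqref{disj}, the set to be omitted in Lemma \ref{picard} contains the three disjoint nonempty sets $x^{-1}(s)$, $y^{-1}(s)$ and $x^{-1}(\infty)$. This is impossible. Algebraicity follows as above.
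\end{proof}

\section{Applications}

\subsection{Examples of the least size}
The lower bounds below are known (see \cite{LY} for entire functions and \cite{Six} for six points). We recall the short argument.

\begin{prop}\label{lower}
A unique range set has at least seven points. A unique range set for entire functions has at least five points.
\end{prop}

\begin{proof}
A set of at most four points is preserved by some $M\neq\mathrm{id}$. On the graph of $M$ there is no unmatched point, and $x,y$ have at most two poles together. By Lemma \ref{picard}, two distinct functions share the set, and they can be chosen entire. A set of five points satisfies \eqref{mob} for a symmetry of four of them.

A set $S$ of six points can be written $R^{-1}\{0,\infty\}$ with $R$ a rational function of degree $3$. Removing $\Delta$ from the curve $R(x)=R(y)$ leaves a curve of bidegree $(2,2)$. Any component $C$ of it has $\gamma\leq1$ and $U_C(S)=\emptyset$.
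\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
By Theorems \ref{main} and \ref{entire} and Proposition \ref{lower}, it remains to see that $S_0=\{0,1,2,3,4,7\}$ has no symmetry. Four points of $S_0$ have a cross-ratio which is not a $7$-adic unit if and only if both $0$ and $7$ are among them. Hence a symmetry of $S_0$ preserves $\{0,7\}$ and $\{1,2,3,4\}$. The latter set has six distinct cross-ratios, so its only nontrivial symmetries are
$$5-x,\qquad\frac{5x-11}{2x-5},\qquad\frac{5x-14}{2x-5}.$$
None of them sends $0$ into $\{0,7\}$.
\end{proof}

\subsection{Finiteness for five points}
Fujimoto \cite{Fu2} studied the sets which a given entire function shares, counting multiplicities, with only finitely many others. Taking $S=S_0$ in Proposition \ref{finite} we obtain:

\begin{cor}\label{five}
Let $S$ be any finite set with at least five points. Two meromorphic functions sharing $S$ satisfy one of finitely many algebraic relations, depending only on $S$. In particular, the number of functions sharing $S$ with a given one is bounded in terms of $S$. For entire functions three points suffice.
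\end{cor}

\begin{remark}
With fewer points there are infinitely many relations. If $\#S=4$, write $S=R^{-1}\{0,\infty\}$ with $\deg R=2$, and apply Lemma \ref{picard} to the components of the curves $R(x)=cR(y)$, $c\in\bC^*$. For entire functions and $\#S=2$, do the same with $\deg R=1$.
\end{remark}

\section{On the locus of non-uniqueness}

\subsection{Invariant correspondences}
Let $\partial$ be a derivation of the field $\bC$, and let $w$ be a rational function, which we view as the vector field $w(x)\frac{d}{dx}$. There is a unique derivation of $\overline{\bC(x)}$ which extends $\partial$ and sends $x$ to $w(x)$. We say that a correspondence $C$ is \emph{$(\partial,w)$-invariant} if this derivation sends the algebraic function $y$ to $w(y)$.

By uniqueness, the same then holds for every conjugate of $y$ over $\bC(x)$. It follows that the transpose of $C$ is invariant, and so is the correspondence parametrized by any two conjugates of $y$.

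\begin{lem}\label{local}
Let $w=(x-t)^{-1}+p(x)$ with $p$ a polynomial. At most one $(\partial,w)$-invariant correspondence other than $\Delta$ passes through $(t,t)$. If it exists, it is smooth at this point, with slope $-1$.
\end{lem}

\begin{proof}
Put $u=x-t$ and $W(u)=w(t+u)-\partial t=u^{-1}+O(1)$. Let $y=t+\varphi(u)$ be a Puiseux expansion of an invariant correspondence at $(t,t)$, with $\varphi=cu^r+\cdots$ and $r>0$. If $\partial$ acts on series through their coefficients, invariance reads
$$\partial\varphi+W(u)\varphi'=W(\varphi).$$
The leading terms of the two sides are $rcu^{r-2}$ and $c^{-1}u^{-r}$. Hence $r=1$ and $c=\pm1$.

Suppose that two solutions with the same $c$ differ by $au^\rho+\cdots$, where $a\neq0$ and $\rho>1$. Subtracting their equations and comparing the terms in $u^{\rho-2}$ gives $\rho a=-a$, which is absurd. So $\varphi=u$ is the only solution with $c=1$, and there is at most one solution with $c=-1$. A reduced curve with a single Puiseux expansion at a point is smooth there.
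\end{proof}

\subsection{Proof of Theorem \ref{divisor}}
If $q=7$ and six points are in involution, Theorem \ref{main}(1) applies. Conversely, let $S=\{s_1,\dots,s_q\}$ satisfy $q\geq7$ and $\tau(S)\geq q-4$, and suppose that it is not a unique range set. In Steps 1 to 4 we find $M\neq\mathrm{id}$ satisfying \eqref{mob}. In Step 5 we identify it.

By Corollary \ref{five} and Lemma \ref{picard}, some correspondence $C\neq\Delta$ satisfies \eqref{crit}.

\medskip
\noindent\emph{Step 1: the variations.}
We may assume that $S\subset\bC$. Let $V\subset\bC^q$ be the space of vectors $(\partial s_i+p(s_i))_i$, where $\partial$ is a derivation of $\bC$ and $p$ is a polynomial of degree at most $2$. The vectors $(p(s_i))_i$ form the common kernel of the differentials of the cross-ratios. Therefore
$$\dim V=\tau(S)+3\geq q-1.$$
Choose a hyperplane $\sum\lambda_iv_i=0$ which is contained in $V$ and contains all the vectors $(p(s_i))_i$.

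Suppose that some $\lambda_i$ is zero. Then the $i$-th basis vector lies in $V$. So some derivation kills the cross-ratios of $S_0=S\setminus\{s_i\}$, but not all those of $S$. In a coordinate where three points of $S_0$ are rational, $s_i$ is thus transcendental over $\bQ(S_0)$. By Theorem \ref{main}, the set $S_0$ has a symmetry $M$, and \eqref{mob} holds.

From now on all the $\lambda_i$ are nonzero. Since $\sum\lambda_is_i^n=0$ for $n=0,1,2$, the quadratic differential
$$Q=\sum_i\frac{\lambda_i}{x-s_i}\,dx^2$$
is holomorphic at infinity. It has $q-4$ zeros, counted with multiplicity, all outside $S$. After a change of coordinate in $PGL_2(\bQ)$, which commutes with derivations, we may assume that they are finite as well.

Let $t$ be a zero of multiplicity $m_t$, and let $1\leq j\leq m_t$. The residue theorem, applied to the contraction of $Q$ with $(x-t)^{-j}\frac{d}{dx}$, gives $\sum\lambda_i(s_i-t)^{-j}=0$. Hence there are a derivation $\partial_{t,j}$ and a polynomial $p_{t,j}$ of degree at most $2$ such that
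\begin{equation}\label{move}
\partial_{t,j}s_i=w_{t,j}(s_i)\ \text{ for all } i,\qquad\text{where } w_{t,j}=(x-t)^{-j}+p_{t,j}(x).
\end{equation}
As a vector field, $w_{t,j}$ is holomorphic outside $t$.

\medskip
\noindent\emph{Step 2: $C$ is invariant under all these variations.}
Let $\Theta=T_{\bP^1}(-S)$, let $E$ be the reduced divisor $x^{-1}(S)\cup y^{-1}(S)$, and put
$$L=K_{\widetilde C}(E)\otimes x^*\Theta\otimes y^*\Theta.$$
We have $2\#E\leq q(d_x+d_y)+\#U_C(S)$. With \eqref{crit} and $q\geq7$ this gives
\begin{equation}\label{neg}
\deg L\leq-\Big(\frac q2-2\Big)(d_x+d_y)<-(d_x+d_y).
\end{equation}

Fix $t$ and $j$, and write $(\partial,w)=(\partial_{t,j},w_{t,j})$. For a derivation $\delta$ of $\bC(C)$ extending $\partial$, put
$$A=w(x)-\delta x,\qquad B=w(y)-\delta y,\qquad\sigma_j=A\,dy-B\,dx.$$
Two choices of $\delta$ differ by a $\bC$-linear derivation, so $\sigma_j$ does not depend on $\delta$. Choosing $\delta$ with $A=0$, we see that $\sigma_j=0$ if and only if $C$ is $(\partial,w)$-invariant.

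At a point $P\in\widetilde C$, we choose $\delta$ so that it kills a local parameter $z\in\bC(C)$. Then $\delta$ acts on Laurent expansions in $z$ through their coefficients, and does not lower the order at $P$. If $x(P)=s_i$, then \eqref{move} shows that
$$A=w(x)-w(s_i)-\delta(x-s_i)$$
vanishes at least to the order of $x-s_i$. At the poles of $x$ we use the coordinate $1/x$. Thus near any point, $A$ is a section of $x^*\Theta$ with polar divisor $j\,x^*t$, and likewise for $B$. Moreover $dx$ is a holomorphic section of $K_{\widetilde C}(E)\otimes x^*\Theta$, and likewise for $dy$. So $\sigma_j$ is a rational section of $L$, with poles only where $x=t$ or $y=t$. By \eqref{neg}, it vanishes as soon as its polar divisor is at most $x^*t+y^*t$. In particular $\sigma_1=0$.

Suppose that $\sigma_j=0$. Let $P$ be a point with $x(P)=t\neq y(P)$, and put $e=\ord_P(x-t)$. From $A\,dy=B\,dx$ we get
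\begin{equation}\label{horiz}
\ord_P(dy/dx)=je+\ord_PB\geq je.
\end{equation}
This excludes $y(P)\in S$, since in that case $\ord_PB>\ord_Pdy$. So $P\notin E$, and if $j<m_t$, then \eqref{horiz} shows that $\sigma_{j+1}$ has a pole of order at most $e$ at $P$. The same holds with $x$ and $y$ exchanged.

It remains to consider the points with $x=y=t$. By Lemma \ref{local} there is at most one, and there $u=x-t$ is a local parameter with $y-t=-u+\cdots$. If $m_t\geq2$, the polar divisor of $\sigma_2$ is therefore at most $x^*t+y^*t$, and $\sigma_2=0$. But at such a point the leading term of $\sigma_2$ would be $-2u^{-2}du$. Hence
\begin{equation}\label{simple}
(t,t)\in C\quad\Longrightarrow\quad m_t=1.
\end{equation}
By induction, $\sigma_j=0$ and \eqref{horiz} holds for all $j\leq m_t$.

\medskip
\noindent\emph{Step 3: counting critical points.}
Let $h\leq q-4$ be the number of zeros $t$ of $Q$ with $(t,t)\in C$. By \eqref{horiz} and \eqref{simple}, the points where $x$ is a zero of $Q$ contribute at least $(q-4)d_x-h$ to the ramification of $y$. The Riemann--Hurwitz formula gives
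\begin{equation}\label{RH}
(q-4)d_x-h\leq2d_y+2\gamma-2.
\end{equation}
Adding the symmetric inequality, we obtain
\begin{equation}\label{sum}
(q-6)(d_x+d_y)\leq2h+4\gamma-4.
\end{equation}
If $\gamma=0$, the right hand side is at most $2(q-6)$. Then $d_x=d_y=1$, and $C$ is the graph of a transformation $M\neq\mathrm{id}$ satisfying \eqref{mob}.

\medskip
\noindent\emph{Step 4: the genus is not one.}
Suppose that $\gamma=1$. Then $U_C(S)=\emptyset$ and $d_x,d_y\geq2$, so \eqref{sum} gives $h\geq2$. Fix a zero $t$ with $(t,t)\in C$. By Lemma \ref{local}, $C$ equals its transpose. Writing $d=d_x=d_y$, we have $(q-6)d\leq h\leq q-4$. This leaves
$$(q,d)=(7,2),\quad(7,3),\quad(8,2).$$
In each case $h\geq q-5$, so all the zeros of $Q$ are simple by \eqref{simple}.

Let $y_1,\dots,y_d$ be the conjugates of $y$ over $\bC(x)$. As $d\geq2$, there is a point of $\widetilde C$ with $y=t\neq x$. It is a critical point of $x$, by the symmetric form of \eqref{horiz}. So two of the $y_i$ tend to $t$ there. They parametrize an invariant correspondence through $(t,t)$, different from $\Delta$, and by Lemma \ref{local} it is $C$. Since $d\leq3$, the Galois group is transitive on unordered pairs of conjugates. Hence any two distinct elements of $\{x,y_1,\dots,y_d\}$ are related by $C$.

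The coefficients of the polynomial $(Y-x)\prod_i(Y-y_i)$ are rational functions of $x$ of degree at most $d+1$. By what precedes, they do not change when $x$ is replaced by $y_1$. Let $R$ be a nonconstant one. Comparing bidegrees, we find that $\deg R=d+1$ and
$$\{R(x)=R(y)\}=\Delta\cup C.$$
Since $U_C(S)=\emptyset$, the set $S$ is a union of fibers of $R$, say of $n$ fibers. These contribute $n(d+1)-q$ to the ramification of $R$, whose total is $2d$. Each of the $q-4$ zeros of $Q$ is also a critical point of $R$, because by \eqref{horiz} the function $dy/dx$ vanishes at some point above it. Therefore
$$q\leq n(d+1)\leq2d+4.$$
For $d=2$ there is no solution. For $d=3$ we have $q=7$ and $n=2$. Then $S$ contains a fiber with three points, hence a point $a$ where $R$ is critical and a point $b$ where it is not, with $R(a)=R(b)$. The function $y$ is critical at $(a,b)\in C$. But in this case $h=3$ and \eqref{RH} is an equality, so at every critical point of $y$ the value of $x$ is a zero of $Q$. This contradicts $a\in S$.

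\medskip
\noindent\emph{Step 5: the transformation $M$.}
By \eqref{mob}, at most one orbit of $M$ meets $S$ without being contained in $S$.

If $M$ has infinite order, then $S$ lies in the union of one orbit and the fixed points. Conjugating $M$ to $x\mapsto\mu x$ or $x\mapsto x+1$, we get $\tau(S)\leq1$, which is excluded.

So $M$ is conjugate to a rotation of finite order $\nu\geq2$. If $S$ meets $r$ free orbits, then $\tau(S)\leq r-1$ and $q\geq\nu(r-1)+1$. Thus $\nu(q-4)\leq q-1$, which forces $\nu=2$, $q=7$ and $r=4$. Three of the four orbits lie in $S$, and these six points are in involution. \qed

\begin{cor}
Let $S_0$ be a set of six points with $\tau(S_0)=3$. The exceptional values $s\notin S_0$ in Theorem \ref{main} are exactly those which are in involution with five points of $S_0$. There are at most $90$ of them.
\end{cor}

\begin{proof}
The set $S_0$ is not in involution, since this would give $\tau(S_0)\leq2$. So the first assertion follows from Theorem \ref{divisor}. An involution is determined by two of its pairs. Hence $s$ is determined by the point left out ($6$ choices), the partner of $s$ ($5$ choices), and the pairing of the other four points ($3$ choices).
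\end{proof}

\begin{remark}
For special $S_0$, such as a set of integers, our proof does not compute the exceptional values, because Theorem \ref{SMT} gives no bound for the degree of $Z$. We also do not prove that the subvarieties of codimension at least two on which uniqueness fails are finite in number.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} S. Bartels, \emph{Meromorphic functions sharing a set with 17 elements ignoring multiplicities}, Complex Variables Theory Appl. 39 (1999), 85--92.

\bibitem{Cha} B. Chakraborty, \emph{On the cardinality of a reduced unique-range set}, Ukrainian Math. J. 72 (2021).

\bibitem{Chen} X. Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. 6 (2004), 513--559.

\bibitem{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{FR} G. Frank, M. Reinders, \emph{A unique range set for meromorphic functions with 11 elements}, Complex Variables Theory Appl. 37 (1998), 185--193.

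\bibitem{Fu1} H. Fujimoto, \emph{On uniqueness of meromorphic functions sharing finite sets}, Amer. J. Math. 122 (2000), 1175--1203.

\bibitem{Fu2} H. Fujimoto, \emph{Finiteness of entire functions sharing a finite set}, Nagoya Math. J. 185 (2007), 111--122.

\bibitem{Gross} F. Gross, \emph{Factorization of meromorphic functions and some open problems}, Lecture Notes in Math. 599, Springer, 1977, 51--67.

\bibitem{GY} F. Gross, C.-C. Yang, \emph{On preimage and range sets of meromorphic functions}, Proc. Japan Acad. Ser. A 58 (1982), 17--20.

\bibitem{GHX} B. Guo, L. Hou, S.-Y. Xie, \emph{A sharp second main theorem for entire curves on surfaces}, arXiv:2612.40979.

\bibitem{LY} P. Li, C.-C. Yang, \emph{Some further results on the unique range sets of meromorphic functions}, Kodai Math. J. 18 (1995), 437--450.

\bibitem{Xu} G. Xu, \emph{Subvarieties of general hypersurfaces in projective space}, J. Differential Geom. 39 (1994), 139--172.

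\bibitem{Yi} H.-X. Yi, \emph{The reduced unique range sets for entire or meromorphic functions}, Complex Variables Theory Appl. 32 (1997), 191--198.

\bibitem{Gen} \emph{Optimality and genericity of unique range sets for entire and meromorphic functions}, arXiv:2612.43822.

\bibitem{Six} \emph{Polynomial uniqueness of degree six and the non-uniqueness of six-point sets for meromorphic functions}, arXiv:2612.46538.

\end{thebibliography}

\end{document}
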